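\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Thin triangles, John spaces and quasihyperbolic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasihyperbolic metric, Gromov hyperbolicity, John space, cone arc}

\begin{abstract}
We give a short proof of the theorem of Zhou, Li and Rasila that quasihyperbolic geodesics in Gromov hyperbolic John spaces are cone arcs. As in the later version due to Zhou and Ponnusamy, rough starlikeness is not assumed. The proof works directly from the definitions, with neither uniformization nor the stability of quasigeodesics. For an $a$-John space whose quasihyperbolic triangles are $\delta$-thin, it gives the cone constant $e^{9a(\delta+1)}$.
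\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic geodesic of the unit disk bends away from the unit circle. More precisely, each of its points cuts it into two pieces, and the Euclidean length of the shorter piece is at most a fixed multiple of the distance from that point to the circle. Arcs with this property are called \emph{cone arcs}. Domains in which any two points are joined by a cone arc, with a common constant, are the \emph{John domains} of \cite{Jo61,MS79}.

In a general domain, the role of the hyperbolic metric is played by the quasihyperbolic metric $k$ of Gehring and Palka \cite{GP76}. Its geodesics are cone arcs when the domain is uniform, by a theorem of Gehring and Osgood \cite{GO}. Gehring, Hag and Martio \cite{GHM} obtained the same conclusion for simply connected John domains in the plane, and showed that it fails for general John domains. Heinonen asked about a natural class in higher dimensions.

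\begin{ques}[{\cite[Question 2]{Hei89}}]
If a John domain in $\mathbb{R}^n$ is a quasiconformal image of the unit ball, must its quasihyperbolic geodesics be cone arcs with a common constant?
\end{ques}

Such domains are Gromov hyperbolic in the metric $k$, and this turned out to be the relevant property. For bounded domains, positive answers with constants depending on $n$ were given by Bonk, Heinonen and Koskela \cite[7.12]{BHK} and by Guo \cite[Remark 3.10]{Guo15}. Zhou, Li and Rasila then proved a result for metric spaces, in which no dimension appears.

\begin{Thm}[{\cite[Theorem 1.1]{ZLR}}]\label{thm-A}
Suppose that a locally compact, rectifiably connected, noncomplete metric space $D$ is $a$-John, and that $(D,k)$ is $\delta$-hyperbolic and $K$-roughly starlike. Then the quasihyperbolic geodesics of $D$ are $b$-cone arcs with $b=b(a,\delta,K)$.
\end{Thm}

Their proof passes to a uniform space by the uniformization of \cite{BHK} and compares solid arcs there. The simplest earlier proof that we know is due to Zhou and Ponnusamy \cite[Theorem 1.3]{ZP1}, who also removed the rough starlikeness. They show that each half of a cone arc is a quasigeodesic, and then apply the stability theorem for quasigeodesics (the Morse lemma, \cite[Theorem III.H.1.7]{BH}) and the tripod lemma. This verifies a criterion for geodesics to be cone arcs, which they prove separately by a dyadic decomposition. For John spaces with a center see \cite{ZP2}, and for neargeodesics in Banach spaces see \cite{AP}.

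The purpose of this paper is to derive the theorem straight from the thin triangle condition. We prove it in the following form.

\begin{thm}\label{thm-1}
Suppose that a locally compact, rectifiably connected, noncomplete metric space $D$ is $a$-John, and that $(D,k)$ is $\delta$-hyperbolic. Then the quasihyperbolic geodesics of $D$ are $b$-cone arcs with
\[
b=e^{9a(\delta+1)}.
\]
\end{thm}

\begin{rem}
Theorem \ref{thm-1} contains Theorem \ref{thm-A}. Apart from the value of $b$, it is the theorem of Zhou and Ponnusamy, and our contribution is the proof. That proof quotes no outside result. In particular, it does without the Morse lemma, the tripod lemma and the dyadic criterion, and it never bounds the Hausdorff distance between a geodesic and a cone arc.
\end{rem}

\begin{rem}
The idea is to walk along a cone arc in long steps. Each step uses one thin triangle, which costs a factor $e^{\delta}$ in the distance to the boundary. The steps are so long that the cone condition gains a factor $e^{\delta+1}$ per step. The surplus gives exponential decay of the boundary distance on one side of any given point of a geodesic, and one integration finishes the proof.
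\end{rem}

\begin{rem}
Three ingredients come from earlier work. The elementary estimate behind Lemma \ref{lem-chain} is that of \cite[Lemma 3.1]{ZP1}; see also \cite[Lemma 2.3]{ZLR}. The triangle spanned by the ends and the midpoint of a cone arc is used in \cite[Lemma 3.2]{ZP1}. Following a point through a triangulated polygon, at a cost of $\delta$ per triangle, is a standard device; compare \cite[Proposition III.H.1.6]{BH}.
\end{rem}

Section \ref{sec-2} gives the definitions and the elementary estimates that we need. Theorem \ref{thm-1} is proved in Section \ref{sec-3}.

\section{Preliminaries}\label{sec-2}

\subsection{Metric geometry}
Throughout, $(D,d)$ is a locally compact, noncomplete metric space in which any two points are joined by a rectifiable curve. Its boundary is $\partial D=\overline D\setminus D$, where $\overline D$ is the completion. The function $d_D(x)=\dist(x,\partial D)$ is $1$-Lipschitz, and it is positive because $D$ is locally compact. We write $\ell$ for length in the metric $d$, and $\gamma[x,y]$ for the subarc of an arc $\gamma$ between two of its points.

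\subsection{Quasihyperbolic metric and geodesics}
The \emph{quasihyperbolic metric} is
\[
k(x,y)=\inf_\alpha\int_\alpha\frac{ds}{d_D},
\]
where $\alpha$ runs over the rectifiable curves from $x$ to $y$ in $D$. At arclength $s$ from $x$ we have $d_D\le d_D(x)+s$, so each of these integrals is at least $\log(1+d(x,y)/d_D(x))$. This gives the familiar estimate of \cite{GP76}:
\begin{equation}\label{eq-GP}
d_D(y)\le d_D(x)+d(x,y)\le e^{k(x,y)}d_D(x).
\end{equation}

A \emph{quasihyperbolic geodesic} is an isometric embedding $\gamma\colon[0,L]\to(D,k)$, or its image. The symbol $[x,y]$ denotes a quasihyperbolic geodesic with ends $x$ and $y$. By \eqref{eq-GP}, we have $d(\gamma(t),\gamma(t+h))\le(e^h-1)\,d_D(\gamma(t))$ for $0\le t\le t+h\le L$. Summing over partitions with mesh tending to zero, we get
\begin{equation}\label{eq-length}
\ell(\gamma)\le\int_0^L d_D(\gamma(t))\,dt.
\end{equation}

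\subsection{John spaces and cone arcs}

\begin{defn}
Let $a\ge1$. A rectifiable arc $\alpha$ in $D$ with ends $x$ and $y$ is an \emph{$a$-cone arc} if
\[
\min\{\ell(\alpha[x,z]),\ell(\alpha[z,y])\}\le a\,d_D(z)\qquad\text{for all }z\in\alpha.
\]
The space $D$ is \emph{$a$-John} if any two distinct points are the ends of an $a$-cone arc.
\end{defn}

\begin{lem}\label{lem-chain}
Let $x$ be an end of an $a$-cone arc $\alpha$, let $v$ bisect the length of $\alpha$, and let $\lambda>1$. Then there are points $x=x_0,x_1,\dots,x_{n+1}=v$, with $n\ge0$, such that for $0\le i\le n$,
\[
k(x_i,x_{i+1})\le 3a\log\lambda\qquad\text{and}\qquad \lambda^i d_D(x)\le 3a\,d_D(x_i).
\]
\end{lem}

\begin{proof}
Put $r=d_D(x)$, and parametrize $\alpha[x,v]$ by arclength on an interval $[r,R]$, with $\alpha(r)=x$. The cone condition gives $s-r\le a\,d_D(\alpha(s))$, and the Lipschitz property gives $r\le d_D(\alpha(s))+(s-r)$. Hence
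\[
s\le d_D(\alpha(s))+2(s-r)\le 3a\,d_D(\alpha(s)).
\]
By integration, $k(\alpha(s),\alpha(t))\le3a\log(t/s)$ for $r\le s\le t\le R$. Now let $n$ be the largest integer with $\lambda^nr\le R$, and take $x_i=\alpha(\lambda^ir)$ for $0\le i\le n$.
\end{proof}

\subsection{Gromov hyperbolicity}

\begin{defn}
Let $\delta\ge0$. The space $(D,k)$ is \emph{$\delta$-hyperbolic} if any two points are joined by a geodesic and all geodesic triangles are $\delta$-thin. The latter means that each point of a side is at $k$-distance at most $\delta$ from some point of the other two sides.
\end{defn}

This is the definition used in \cite{ZLR,ZP1}. The additional hypothesis of Theorem \ref{thm-A}, that every point is within $K$ of a geodesic ray from a fixed base point, plays no role below.

\section{The proof of Theorem \ref{thm-1}}\label{sec-3}

Let $D$ be as in the theorem, and put
\[
T=3a(\delta+1).
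\]
Note that $T\ge3a\ge3$ and $T\ge2\delta+1$. The theorem rests on the following estimate.

\begin{lem}\label{lem-main}
If $z$ lies on a quasihyperbolic geodesic $[x,y]$, then
\begin{equation}\label{eq-decay}
d_D(w)\le 3a\,e^{2T}\,e^{-k(w,z)/(2T)}\,d_D(z)
\end{equation}
holds for $w=x$ or for $w=y$.
\end{lem}

Let us first deduce Theorem \ref{thm-1}. A point $z$ of a quasihyperbolic geodesic $\gamma$ cuts it into two subarcs. On at least one of them, \eqref{eq-decay} holds at \emph{every} point $w$. Indeed, if it failed at a point $x$ of the first and at a point $y$ of the second, then the geodesic $\gamma[x,y]$ would contradict Lemma \ref{lem-main}.

Parametrize that subarc by $t=k(w,z)$. By \eqref{eq-length}, its length is at most
\[
3a\,e^{2T}d_D(z)\int_0^\infty e^{-t/(2T)}\,dt=6aT\,e^{2T}d_D(z)\le e^{3T}d_D(z),
\]
since $6aT\le2T^2\le e^T$ for $T\ge3$. Thus $\gamma$ is a $b$-cone arc with $b=e^{3T}=e^{9a(\delta+1)}$. It remains to prove the lemma.

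\subsection{The proof of Lemma \ref{lem-main}}
The case $x=y$ is trivial. Otherwise, join $x$ to $y$ by an $a$-cone arc, let $v$ bisect its length, and choose geodesics $[x,v]$ and $[y,v]$. The point $z$ is within $k$-distance $\delta$ of one of them. By symmetry we may assume that this is $[x,v]$, and we prove \eqref{eq-decay} for $w=x$.

Lemma \ref{lem-chain} with $\lambda=e^{\delta+1}$ gives points $x=x_0,\dots,x_{n+1}=v$ such that
\begin{equation}\label{eq-chain}
k(x_i,x_{i+1})\le T,\qquad e^{i(\delta+1)}d_D(x)\le3a\,d_D(x_i)\qquad(0\le i\le n).
\end{equation}
Keep $[x_0,v]=[x,v]$, and choose geodesics $[x_i,v]$ for $1\le i\le n$. Let $m$ be the largest index in $\{0,\dots,n\}$ for which there is a point $p\in[x_m,v]$ with
\[
k(z,p)\le(m+1)\delta.
\]
Such an index exists, because $0$ is one.

We claim that $k(p,x_m)\le T+\delta$. If $m=n$, then $k(p,x_n)\le k(v,x_n)\le T$. If $m<n$, consider a geodesic triangle with sides $[x_m,v]$, $[x_{m+1},v]$ and $[x_m,x_{m+1}]$. By the maximality of $m$, the point $p$ is not within $\delta$ of $[x_{m+1},v]$. So it is within $\delta$ of $[x_m,x_{m+1}]$, and the claim follows from \eqref{eq-chain}. Therefore
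\begin{equation}\label{eq-near}
k(z,x_m)\le m\delta+T+2\delta.
\end{equation}

From \eqref{eq-chain}, \eqref{eq-GP} and \eqref{eq-near} we obtain
\[
d_D(x)\le3a\,e^{-m(\delta+1)}e^{k(z,x_m)}d_D(z)\le3a\,e^{2T}e^{-(m+1)}d_D(z),
\]
where we used $2\delta+1\le T$. By \eqref{eq-chain} and \eqref{eq-near} again,
\[
k(x,z)\le mT+k(x_m,z)\le2T(m+1).
\]
These two inequalities give \eqref{eq-decay} for $w=x$. This proves Lemma \ref{lem-main}, and with it Theorem \ref{thm-1}. \qed

\end{document}
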